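\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\tsp}{\operatorname{tsp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\MP}{\textsc{Multi-Path TSP}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1\\[2pt]
\emph{Input:} #2\\ \emph{Task:} #3}}\end{center}}

\title{On Parameterized Approximation for the Traveling Salesperson Problem with a Modulator to a Metric}
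\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Traveling Salesperson Problem} (TSP) has good approximation algorithms under the triangle inequality and none without it. We study instances that become metric after the deletion of $q$ vertices. The best ratio known to be achievable in time FPT in $q$ was $3$.

We show that such vertices cost essentially nothing. Every $\alpha$-approximation for metric TSP yields an $(\alpha+\eps)$-approximation in time $f(q,\eps)\cdot n^{O(1)}$. The same holds for covering a metric by $k$ paths with prescribed pairs of ends, for \textsc{Ordered TSP} with $k$ terminals, and for $T$-tours with $|T|=k$. For a single path, this strengthens the reduction of Traub, Vygen, and Zenklusen from \textsc{Path TSP} to TSP: the degree of the polynomial no longer depends on $\eps$. Our approach adapts the natural behaviors that Bla\v{z}ej et al.\ introduced for kernelization.
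\end{abstract}

\section{Introduction}

The \textsc{Traveling Salesperson Problem} is a standard example of how much approximability depends on the structure of the input. We consider the version in which no vertex may be revisited.

\problem{\textsc{Traveling Salesperson Problem} (TSP)}
{A complete graph $G=(V,E)$ on $n\ge3$ vertices and weights $\omega\colon E\to\mathbb{Q}_{\ge0}$.}
{Find a Hamiltonian cycle of minimum weight.}

With arbitrary weights, no constant ratio is achievable in polynomial time unless $\mathsf{P}=\mathsf{NP}$~\cite{SG}. If the weights are \emph{metric}, that is, satisfy the triangle inequality, then ratio $3/2$ is classical~\cite{Chr,Ser}, and a slightly smaller ratio is possible~\cite{KKO}. A \emph{modulator to a metric} is a set $M\subseteq V$ such that the weights on $V\setminus M$ are metric. The edges incident with $M$ may have any nonnegative weights. We write $q$ for the size of a smallest modulator and ask the following question.
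\begin{quote}
Can TSP be approximated as well as metric TSP in time FPT in $q$?
\end{quote}
We answer it affirmatively, up to an arbitrarily small loss in the ratio.

Deleting a modulator breaks a tour into paths. We therefore also study \MP, in which a metric is to be covered by $k$ walks with prescribed pairs of ends. It is also known as the $k$-person path TSP, and its case $k=1$ is \textsc{Path TSP}.

\paragraph{Related Work.}
Zhou, Li, and Guo~\cite{ZLG} began the study of FPT approximation for TSP with few violations of the triangle inequality. Their ratio for the parameter $q$ grows with $q$. After further work by Bampis, Escoffier, and Xefteris~\cite{BEX}, Zhao, Sheng, and Xiao~\cite{ZSX} obtained ratio $3$ for $q$. They also obtained ratio $3/2$ for the larger parameter that counts all vertices lying in a violating triangle. To our knowledge, $3$ is the best FPT ratio for $q$ so far.

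Traub, Vygen, and Zenklusen~\cite{TVZ} proved that an $\alpha$-approximation for metric TSP gives an $(\alpha+\eps)$-approximation for \textsc{Path TSP}. Their theorem extends to parity and connectivity requirements on a constant number of terminals. It thus covers $T$-tours with constant $|T|$, and it can be applied to our problem for constant $q$ (see also~\cite{ZSX}). However, the degree of the polynomial in their running time grows with both $1/\eps$ and the number of terminals. Their requirements also do not prescribe which terminals are to be joined by a path.

With prescribed pairs and unbounded $k$, the best ratios known to us are $1+2e^{-1/2}\approx2.21$ for \MP~\cite{BFMS} and $3/2+1/e\approx1.87$ for \textsc{Ordered TSP}~\cite{AMN,BFMS}. We are not aware of an earlier $(\alpha+\eps)$-approximation for these two problems that works for every constant $k$.

\paragraph{Modulators and natural behaviors.}
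Bla\v{z}ej, Choudhary, Knop, Schierreich, Such\'y, and Valla~\cite{Blazej} gave polynomial kernels for the closed-walk version of TSP when the graph has a small modulator to components of constant size. They assign to each component a \emph{natural behavior}, the cheapest way to serve it on its own, and prove that few components need to deviate from it. A deviation has an \emph{impact} on the modulator and a \emph{price}. It suffices to mark a few cheapest components for each impact, along with some representatives. All other components are deleted and their natural behaviors are paid for in advance. A related marking scheme for long cycles appears in the work of Bodlaender, Jansen, and Kratsch~\cite{BJK}.

In our setting the graph outside the modulator is complete, so there are no components to work with. It is also NP-hard to serve that part optimally. We show that the method nevertheless applies, once suitable components are constructed and a small loss is allowed.

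\paragraph{Our Contribution.}
Throughout the paper, $\A$ is a polynomial-time $\alpha$-approximation algorithm for metric TSP, $\eps\in(0,1/2]$ is rational, and
\[
 f(k,\eps)=\exp\Big(\big(k\cdot 2^{1/\eps}\big)^{O(\log(1/\eps))}\Big).
\]
For fixed $\eps$ this is $2^{k^{O(1)}}$. The size of the input is denoted by $N$. The degree of the polynomial in $N$ never depends on $\eps$ or on the parameter, and our algorithms are deterministic if $\A$ is. Our main result is the following.

\begin{restatable}{theorem}{thmModulator}\label{thm:modulator}
TSP admits a $(1+\eps)\alpha$-approximation in time $f(q,\eps)\cdot N^{O(1)}$, where $q$ is the size of a smallest modulator to a metric.
\end{restatable}

Since metric TSP is the case $q=0$, the ratio is best possible up to the factor $1+\eps$. With the algorithm of~\cite{KKO} it is below $3/2$, and every improvement for metric TSP carries over.

To prove Theorem~\ref{thm:modulator}, we divide the metric part into a bounded number of cells of small diameter. In each cell we mark the cheapest vertices for each way of attaching to the modulator. We can then afford to guess the neighbors of the modulator on the tour. What remains is an instance of \MP, and most of our work goes into this problem.

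\begin{restatable}{theorem}{thmPaths}\label{thm:paths}
\MP{} with $k$ pairs admits a $(1+\eps)\alpha$-approximation in time $f(k,\eps)\cdot N^{O(1)}$.
\end{restatable}

Here the components are clusters that we grow around the balls whose minimum spanning tree is much longer than their radius. The natural behavior of a cluster is a closed tour attached at one point, and $\A$ approximates it. We show that, at a suitable moment of the growth, all clusters can follow their natural behavior at a negligible total loss. We then delete all points except one representative per cluster. The remaining metric has a $(1+\eps)$-spanner of bounded treewidth, on which the problem can be solved exactly.

The separate treatment of dense and sparse regions is an idea of Bartal, Gottlieb, and Krauthgamer~\cite{BGK}, who used it for doubling metrics. We need no assumption on the metric. We also use light spanners for doubling metrics~\cite{Got,BLW}. Other borrowed ideas are credited where they appear.

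Theorem~\ref{thm:paths} has two further consequences.

\begin{restatable}{corollary}{corOrdered}\label{cor:ordered}
\textsc{Ordered TSP} with $k$ terminals and \textsc{$T$-Tour} with $|T|=k$ admit $(1+\eps)\alpha$-approximations in time $f(k,\eps)\cdot N^{O(1)}$.
\end{restatable}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:toolbox} collects general tools. Section~\ref{sec:sparse} handles sparse metrics. Section~\ref{sec:paths} reduces arbitrary metrics to sparse ones and proves Theorem~\ref{thm:paths} and Corollary~\ref{cor:ordered}. Theorem~\ref{thm:modulator} is proved in Section~\ref{sec:modulator}, and Section~\ref{sec:conclusions} lists open questions.

\section{Preliminaries}\label{sec:prelim}

For parameterized algorithms and tree decompositions we refer to~\cite{Book}. Logarithms are binary, except for $\ln$.

Let $(V,d)$ be a finite metric with rational distances; distinct points may be at distance zero. We write $B(x,r)=\{v\in V\mid d(x,v)\le r\}$. A \emph{walk} is a nonempty sequence of points. Its \emph{steps} are the pairs of consecutive entries, counted with multiplicity, and its \emph{length} is the sum of their distances. To \emph{shortcut} a walk is to omit some entries, which does not increase its length. For $X\subseteq V$, let $\diam(X)$ be the diameter of $X$, let $\mst(X)$ be the weight of a minimum spanning tree on $X$, and let $\tsp(X)$ be the length of a shortest closed walk visiting $X$. The optimal value of the instance under discussion is $\OPT$.

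\subsection{Spanners}

The edges of a graph $H$ on $V$ are weighted by $d$, and $d_H$ denotes the shortest-path distance in $H$. The graph is a \emph{$t$-spanner} if $d_H(u,v)\le t\cdot d(u,v)$ for all $u,v\in V$. A metric has \emph{doubling dimension} at most $D$ if every ball can be covered by $2^D$ balls of half the radius. Gottlieb~\cite{Got} proved that such metrics have light spanners. We use the following sharper bound.

\begin{proposition}[Borradaile, Le, and Wulff-Nilsen~\cite{BLW}]\label{pro:light}
Let $0<\eta\le1/10$ and $D\ge1$. Every finite metric of doubling dimension at most $D$ has a $(1+\eta)$-spanner whose weight is at most $\eta^{-O(D)}$ times the weight of a minimum spanning tree.
\end{proposition}

\subsection{Problem Definitions}

\problem{\MP}
{A metric $(V,d)$ and pairs $(s_1,t_1),\dots,(s_k,t_k)$ of points, not necessarily distinct, called \emph{terminals}.}
{Find walks $W_1,\dots,W_k$ of minimum total length such that $W_i$ leads from $s_i$ to $t_i$ and every point is visited by some walk.}

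In this problem, points at distance zero can be identified without changing the optimum. In Section~\ref{sec:sparse} and in the proof of Theorem~\ref{thm:paths} we therefore assume that distinct points have positive distance.

In \textsc{Ordered TSP} we are given a metric and distinct terminals $o_1,\dots,o_k$. We seek a shortest Hamiltonian cycle that visits the terminals in this cyclic order. In \textsc{$T$-Tour} we are given a metric $(V,d)$ and a nonempty set $T\subseteq V$ of even size. We seek a connected multigraph on $V$ of minimum weight whose vertices of odd degree are exactly those in $T$.

\section{The Toolbox}\label{sec:toolbox}

The statements in this section are standard or close to it. We include proofs of the forms we need.

\begin{observation}\label{obs:mst}
If $X\subseteq Y$, then $\mst(X)\le2\mst(Y)$.
\end{observation}
\begin{proof}
Traverse a minimum spanning tree of $Y$ twice and shortcut the walk to $X$.
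\end{proof}

The \emph{farthest-first order}~\cite{Gon} of a metric starts with an arbitrary point $p_1$. Each later point $p_j$ is a remaining point farthest from $\{p_1,\dots,p_{j-1}\}$. Let $\nu(p_j)$ be this distance, and let $\nu(p_1)=\infty$. The values $\nu(p_j)$ do not increase with $j$, and $d(p_i,p_j)\ge\nu(p_j)$ for $i<j$. This gives the following.

\begin{observation}\label{obs:net}
Let $h>0$. The points $p$ with $\nu(p)>h$ have pairwise distances greater than $h$, and every point is within distance $h$ of one of them.
\end{observation}

The same order shows that a metric covered by a few walks can be described coarsely by a few points.

\begin{lemma}\label{lem:centers}
Given a metric $(V,d)$, an integer $h\ge1$, and $\delta>0$, one can compute in polynomial time at most $h+\lceil h/\delta\rceil$ \emph{centers} with the following property. If at most $h$ walks of total length at most $\ell$ visit all of $V$, then every point is within distance $\delta\ell/h$ of a center.
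\end{lemma}
\begin{proof}
Let $m=h+\lceil h/\delta\rceil$. If $|V|\le m$, take all points. Otherwise take $p_1,\dots,p_m$ and let $\gamma=\nu(p_{m+1})$. Every point is within distance $\gamma$ of a center. The points $p_1,\dots,p_{m+1}$ have pairwise distances at least $\gamma$, so a walk visiting $j$ of them has length at least $(j-1)\gamma$. Hence $\ell\ge(m+1-h)\gamma\ge h\gamma/\delta$.
\end{proof}

We obtain tree decompositions from separators by the recursion of Robertson and Seymour~\cite{RS}.

\begin{lemma}\label{lem:separators}
Let $H$ be a connected graph and let $s,c\ge1$ be integers. Suppose that for every $W\subseteq V(H)$ with $|W|>c$ we can find, in polynomial time, a set $S$ of at most $s$ vertices such that each component of $H-S$ contains at most $(1-1/c)|W|$ vertices of $W$. Then a tree decomposition of $H$ of width at most $c(s+1)+s$ can be found in polynomial time.
\end{lemma}
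\begin{proof}
Let $w=c(s+1)$, and let $\partial D$ be the set of neighbors of $D$ outside $D$. For each nonempty connected set $D$ with $|\partial D|\le w$, we construct a decomposition of $H[D\cup\partial D]$ whose root bag contains $\partial D$. The lemma is the case $D=V(H)$.

Let $W$ consist of $\partial D$ and one vertex of $D$. If $|W|\le w$, put $S=\emptyset$. Otherwise $|W|=w+1>c$, and we take $S$ from the hypothesis. The root bag is $W\cup(S\cap D)$, of size at most $w+s+1$. Let $D'$ be a component of $H[D\setminus(W\cup S)]$. Then $\partial D'$ is contained in the root bag. If $|W|\le w$, then $|\partial D'|\le w$. Otherwise the vertices of $\partial D'\setminus S$ belong to $W$ and to a single component of $H-S$, so $|\partial D'|\le s+(1-1/c)(w+1)\le w$. We recurse on all such $D'$ and attach the resulting decompositions to the root. Each call removes a vertex from $D$, so there are at most $|V(H)|$ calls.
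\end{proof}

\begin{lemma}\label{lem:dp}
Given a connected edge-weighted graph $H$, a tree decomposition of width $w$, and $k$ pairs of terminals, one can find shortest walks along edges of $H$ that join the pairs and together visit $V(H)$ in time $2^{(k+w)^{O(1)}}\cdot N^{O(1)}$.
\end{lemma}
\begin{proof}
A multiset $F_i$ of edges is the edge multiset of a walk from $s_i$ to $t_i$ exactly when its odd-degree vertices form $\{s_i\}\triangle\{t_i\}$ and all its edges lie in the component of $s_i$. Removing two copies of an edge used at least three times preserves both conditions and the visited vertices. So we may restrict multiplicities to $0$, $1$, and $2$.

Add the terminals to all bags, which then have size at most $b=w+1+2k$. Pass to a nice tree decomposition in which every edge is introduced once and the root bag consists of the terminals. A \emph{partial solution} at a node is a tuple $(F_1,\dots,F_k)$ of multisets of edges introduced in its subtree such that
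\begin{itemize}
\item every forgotten vertex has even degree in all $F_i$ and positive degree in some $F_i$, and
\item for each $i$, every component of $F_i$ with an edge contains a vertex of the bag.
\end{itemize}
Its \emph{impact} records, for each $i$, which vertices of the bag are incident with $F_i$, the parities of their degrees, and which of them are connected in $F_i$. There are $b^{O(kb)}$ impacts.

Whether a choice of the remaining edges completes a partial solution to a solution depends only on its impact. Hence it is enough to keep one cheapest partial solution per impact. At every node, validity and impact are determined by the impacts at the children and by the $k$ multiplicities of the introduced edge, if there is one. The tables can thus be filled bottom-up in the stated time.
\end{proof}

\section{Approximation Scheme for Sparse Metrics}\label{sec:sparse}

We first treat the instances that will remain after the reduction. No call to $\A$ is needed for them.

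\begin{definition}
A metric $(V,d)$ is \emph{$\sigma$-sparse} if $\mst(B(x,r))\le\sigma r$ for all $x\in V$ and $r>0$.
\end{definition}

In this section $(V,d)$ is $\sigma$-sparse for an integer $\sigma\ge2$, and $0<\eta\le1/10$.

\begin{observation}\label{obs:packing}
A subset of $B(x,r)$ with pairwise distances at least $h>0$ has at most $1+2\sigma r/h$ points.
\end{observation}
\begin{proof}
If the subset has $m$ points, its minimum spanning tree weighs at least $(m-1)h$. By Observation~\ref{obs:mst}, it weighs at most $2\sigma r$.
\end{proof}

Fix a farthest-first order, and call a pair of distinct points $u,v$ \emph{admissible} if
\[
 \min\{\nu(u),\nu(v)\}>\eta\, d(u,v)/2 .
\]
The admissible pairs form a net-based spanner in the style of~\cite{GGN}. We prune it by the greedy algorithm~\cite{ADDJS}. Start with the graph $H$ on $V$ without edges and scan the admissible pairs by nondecreasing distance. Add $uv$ to $H$ unless $H$ already has a $u$-$v$-path of length at most $(1+\eta)d(u,v)$.

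\begin{lemma}\label{lem:greedy}
The graph $H$ is a $(1+7\eta)$-spanner. Moreover, for every edge $e=uv$ of $H$, all $u$-$v$-paths in $H-e$ are longer than $(1+\eta)d(u,v)$.
\end{lemma}
\begin{proof}
We show by induction on $\ell=d(u,v)$ that $u$ and $v$ are joined by a walk of admissible pairs of length at most $(1+5\eta)\ell$. This is trivial for $\ell=0$. For $\ell>0$, Observation~\ref{obs:net} gives points $u',v'$ with $\nu(u'),\nu(v')>\eta\ell$ and $d(u,u'),d(v,v')\le\eta\ell$. Then $0<d(u',v')\le(1+2\eta)\ell\le2\ell$, so $u',v'$ is admissible. Applying the induction hypothesis to $u,u'$ and $v,v'$ gives a walk of length at most
\[
 (1+2\eta)\ell+2\eta(1+5\eta)\ell\le(1+5\eta)\ell .
\]
The greedy algorithm stretches each admissible pair by a factor of at most $1+\eta$, and $(1+\eta)(1+5\eta)\le1+7\eta$.

Now suppose that $H-e$ has a $u$-$v$-path $P$ with $d(P)\le(1+\eta)d(e)$. Let $e'$ be the edge of the cycle $P+e$ that was added last, so $d(e')\ge d(e)$. The rest of the cycle has length at most $d(P)\le(1+\eta)d(e')$. Hence $e'$ would not have been added, a contradiction.
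\end{proof}

Proposition~\ref{pro:light} bounds only the total weight of some spanner. We need a bound on every part of our particular spanner. It follows by an argument of Filtser and Solomon~\cite{FS}.

\begin{lemma}\label{lem:local}
There is an integer $L=\sigma^{O(\log(1/\eta))}$ such that, for every nonempty $X\subseteq V$, the edges of $H[X]$ have total weight at most $2L\cdot\mst(X)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:greedy} we have $d\le d_H\le2d$. Consider a ball of radius $r$ in the metric $(X,d_H)$, and a maximal subset of it with pairwise $d_H$-distances greater than $r/2$. This subset lies in a $d$-ball of radius $r$ and has pairwise $d$-distances greater than $r/4$. By Observation~\ref{obs:packing} it has at most $1+8\sigma$ points. Thus $(X,d_H)$ has doubling dimension at most $\log(1+8\sigma)$.

By Proposition~\ref{pro:light}, the metric $(X,d_H)$ has a $(1+\eta)$-spanner of weight at most $2L\cdot\mst(X)$, where $L=\eta^{-O(\log\sigma)}=\sigma^{O(\log(1/\eta))}$. Replace each of its edges by a shortest path in $H$, and let $H'$ be the union of these paths. The weight of $H'$ is also at most $2L\cdot\mst(X)$.

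Let $e=uv$ be an edge of $H[X]$. Since $d_H(u,v)=d(u,v)$, the graph $H'$ contains a $u$-$v$-path of length at most $(1+\eta)d(u,v)$. By Lemma~\ref{lem:greedy} this path uses $e$. Hence every edge of $H[X]$ belongs to $H'$.
\end{proof}

\begin{lemma}\label{lem:treewidth}
A tree decomposition of $H$ of width $\sigma^{O(\log(1/\eta))}$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $\kappa=1+8\sigma$. We verify the hypothesis of Lemma~\ref{lem:separators} with $c=2\kappa$ and $s=6L\sigma+1+\lceil8\sigma/\eta\rceil$. Let $|W|>2\kappa$.

Following Har-Peled and Mendel~\cite{HM}, take a ball $B(x,r)$ of least radius that contains at least $|W|/(2\kappa)$ points of $W$. It contains at least two points, so $r>0$. By Observation~\ref{obs:packing}, a maximal subset of $B(x,2r)$ with pairwise distances greater than $r/2$ has at most $\kappa$ points. So $B(x,2r)$ is covered by $\kappa$ balls of radius $r/2$, and the choice of $r$ gives $|B(x,2r)\cap W|<|W|/2$.

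For $t\in[r,2r]$, let $S_t$ be the set of points of $B(x,t)$ with an $H$-neighbor outside $B(x,t)$. Each component of $H-S_t$ lies inside $B(x,t)$ or outside it. In either case it contains at most $(1-1/c)|W|$ points of $W$. It remains to find $t$ with $|S_t|\le s$.

Choose $t$ uniformly at random. An edge $uv$ leaves $B(x,t)$ with probability at most $d(u,v)/r$. By Lemma~\ref{lem:local}, the edges of $H[B(x,3r)]$ weigh at most $6L\sigma r$ in total. Hence, for some $t$, at most $6L\sigma$ of them leave $B(x,t)$.

Any other edge leaving $B(x,t)$ has its outer end outside $B(x,3r)$, so it is longer than $r$. It is admissible, so its inner end $u\in B(x,2r)$ satisfies $\nu(u)>\eta r/2$. By Observations~\ref{obs:net} and~\ref{obs:packing}, there are at most $1+8\sigma/\eta$ such points $u$. Thus $|S_t|\le s$. There are at most $|V|$ different balls centered at $x$, so we can try them all.
\end{proof}

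\begin{theorem}\label{thm:sparse}
For $\delta\in(0,1/2]$, \MP{} with $k$ pairs in a $\sigma$-sparse metric admits a $(1+\delta)$-approximation in time $\exp\big((k\sigma)^{O(\log(1/\delta))}\big)\cdot N^{O(1)}$.
\end{theorem}
\begin{proof}
Construct $H$ for $\eta=\delta/7$. By Lemma~\ref{lem:greedy}, some solution of length at most $(1+\delta)\OPT$ uses only edges of $H$. Lemmas~\ref{lem:treewidth} and~\ref{lem:dp} find a shortest solution of this kind.
\end{proof}

\section{Approximation with Respect to the Number of Paths}\label{sec:paths}

Now let $(V,d)$ be an arbitrary metric with $k$ pairs of terminals. Fix $\delta\in(0,1/2]$ and put
\[
 \Lambda=3^{\lceil 8/\delta\rceil},\qquad \theta=\lceil240k\Lambda/\delta\rceil .
\]
In particular, $\ln\Lambda\ge8/\delta$ and $\theta\ge4k$. For the analysis we also fix an optimal solution.

\subsection{Dense Balls}

\begin{definition}
A pair $(x,r)$ with $x\in V$ and $r>0$ is \emph{dense} if $\mst(B(x,r))\ge\theta r$.
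\end{definition}

List the dense pairs $(x,r)$ with $r\in\{d(x,y)\mid y\in V\}$ by nonincreasing $r$. Select a pair if $B(x,2r)$ is disjoint from $B(x',2r')$ for all previously selected pairs $(x',r')$. We call the selected pairs $(x_1,r_1),\dots,(x_p,r_p)$ the \emph{seeds}. The seeds account for all dense balls, yet their total radius is small.

\begin{lemma}\label{lem:seeds}
\begin{enumerate}
\item[(a)] If $(x,r)$ is dense, then $B(x,r)\subseteq B(x_i,5r_i)$ for some $i$.
\item[(b)] $\sum_{i=1}^p r_i\le4\OPT/\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A dense ball has at least two points. Decreasing $r$ to the largest distance from $x$ within the ball changes neither the ball nor the fact that it is dense. So we may assume that $(x,r)$ is listed. Then $B(x,2r)$ meets $B(x_i,2r_i)$ for a seed with $r_i\ge r$, possibly $(x,r)$ itself. Hence $d(x,x_i)\le4r_i$, and the claim follows.

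(b) Write $B_i=B(x_i,r_i)$ and $B_i^+=B(x_i,2r_i)$. Let $c_i$ be the total length of the steps of the optimal solution with at least one end in $B_i^+$. The sets $B_i^+$ are disjoint, so $\sum_ic_i\le2\OPT$.

Consider two consecutive visits $u,v$ of one of the walks to $B_i$. We claim that the part of the walk between them contributes at least $d(u,v)$ to $c_i$. This is clear if the part stays in $B_i^+$. Otherwise, consider its initial piece up to the first point outside $B_i^+$ and its final piece from the last such point. Each piece is longer than $r_i$, all their steps count towards $c_i$, and they share no step. Together they contribute more than $2r_i\ge d(u,v)$.

Shortcutting the solution to $B_i$ therefore gives at most $k$ walks of total length at most $c_i$ that cover $B_i$. They can be connected by at most $k-1$ edges of length at most $2r_i$. Thus
\[
 \theta r_i\le\mst(B_i)\le c_i+2kr_i\le c_i+\theta r_i/2 .
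\]
So $r_i\le2c_i/\theta$, and summing over $i$ finishes the proof.
\end{proof}

\subsection{Clusters}

The balls $B(x_i,5r_i)$ cannot yet serve as components. They may overlap, and the solution may cross their boundaries very often. We resolve both problems by letting them grow. The process is the moat growth of Goemans and Williamson~\cite{GW}, with speeds borrowed from the ball construction of Jerrard~\cite{Jer} and Sandier~\cite{San} for Ginzburg--Landau energies.

We maintain a partition of $V$ into \emph{clusters} and a number $y_v$ for each point $v$. At time $\lambda=0$, all clusters are singletons and all $y_v$ are zero. The \emph{speed} of a cluster $C$ is
\[
 R(C)=\sum_{i\colon x_i\in C}r_i .
\]
As $\lambda$ increases, each $y_v$ increases at the speed of the cluster containing $v$. Whenever $y_u+y_v=d(u,v)$ for points $u,v$ in different clusters, these two clusters are merged. Let $\Part_\lambda$ be the partition after all merges at time $\lambda$, and let $C_\lambda(v)$ be its cluster containing $v$. By construction,
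\begin{equation}\label{eq:apart}
 y_u+y_v<d(u,v)\quad\text{at time $\lambda$ whenever } C_\lambda(u)\ne C_\lambda(v).
\end{equation}

There are fewer than $|V|$ merges, and the process can be simulated in polynomial time. Indeed, after scaling the distances to integers, the time until the next merge is a slack $d(u,v)-y_u-y_v$ divided by a positive integer that is at most $\sum_ir_i$. Each merge thus adds only polynomially many bits to a common denominator of all numbers involved.

\begin{lemma}\label{lem:clusters}
\begin{enumerate}
\item[(a)] Every $C\in\Part_\lambda$ satisfies $\diam(C)\le2\lambda R(C)$.
\item[(b)] $B(x_i,\lambda r_i)\subseteq C_\lambda(x_i)$ for all $i$ and $\lambda$.
\item[(c)] For all $u,v\in V$, the integral of $R(C_\lambda(u))+R(C_\lambda(v))$ over the times $\lambda$ with $C_\lambda(u)\ne C_\lambda(v)$ is at most $d(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
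(a) We show that $d(u,v)+y_u+y_v\le2\lambda R(C)$ for all $u,v\in C$, including $u=v$. This holds at time zero. Between merges, both sides increase at rate $2R(C)$. Suppose that $C$ and $C'$ are merged because $y_a+y_b=d(a,b)$ with $a\in C$ and $b\in C'$. For $u\in C$ and $v\in C'$ we get
\[
 d(u,v)+y_u+y_v\le\big(d(u,a)+y_u+y_a\big)+\big(d(b,v)+y_b+y_v\big)\le2\lambda R(C\cup C').
\]
For two points on the same side, only the right-hand side changes, and it does not decrease.

(b) We have $y_{x_i}\ge\lambda r_i$. By \eqref{eq:apart}, every point of another cluster is farther than $\lambda r_i$ from $x_i$.

(c) These times form an initial interval. The integral up to any time in this interval equals $y_u+y_v$ at that time, so \eqref{eq:apart} applies.
\end{proof}

\subsection{Natural Behaviors}

\begin{definition}
The \emph{natural behavior} of a cluster $C$ is a closed walk on $C$ that visits all its points and has length at most $\alpha\cdot\tsp(C)$. We compute it by $\A$, or directly if $|C|\le2$.
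\end{definition}

\begin{rrule}\label{rule:clusters}
Let $\lambda\ge5$. Mark one arbitrary point of each cluster of $\Part_\lambda$ as its \emph{representative}. Replace every terminal by the representative of its cluster, and delete all unmarked points.
\end{rrule}

Let $\OPT_\lambda$ be the optimum of the reduced instance, and let $\Delta_\lambda=\sum_{C\in\Part_\lambda}\diam(C)$. A solution of the reduced instance is \emph{lifted} as follows. Insert the natural behavior of each cluster at one visit to its representative. Then extend each walk at both ends to its original terminals. The result solves the original instance, and the length increases by at most
\begin{equation}\label{eq:lift}
 \alpha\sum_{C\in\Part_\lambda}\tsp(C)+2k\Delta_\lambda .
\end{equation}
The rule is safe in the following approximate sense.

\begin{lemma}[Safeness]\label{lem:safe}
There is $\lambda\ge5$ such that
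\[
 \OPT_\lambda+\sum_{C\in\Part_\lambda}\tsp(C)+2k\Delta_\lambda\le(1+\delta)\OPT .
\]
\end{lemma}
\begin{proof}
Consider the fixed optimal solution and any $\lambda\ge5$. For $C\in\Part_\lambda$, let $\ell(C)$ be the total length of the steps with both ends in $C$, and let $\crs(C)$ be the number of steps with exactly one end in $C$. Put
\[
 X_\lambda=\sum_{C\in\Part_\lambda}\crs(C)\cdot\diam(C).
\]

Replace every point of the solution by its representative. This gives a solution of the reduced instance. Steps inside a cluster now have length zero, and a step from $C$ to $C'\ne C$ becomes longer by at most $\diam(C)+\diam(C')$. Hence
\[
 \OPT_\lambda\le\OPT-\sum_{C\in\Part_\lambda}\ell(C)+X_\lambda .
\]

Next, consider the maximal subwalks of the solution that stay inside a cluster $C$. They cover $C$. Each starts at the beginning of a walk or right after a step entering $C$, so there are at most $\crs(C)+k$ of them. Joining them cyclically shows that
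\[
 \tsp(C)\le\ell(C)+(\crs(C)+k)\diam(C).
\]
Therefore the left-hand side in the lemma is at most $\OPT+2X_\lambda+3k\Delta_\lambda$.

It remains to choose $\lambda$. We use Lemma~\ref{lem:clusters}(a), and then Lemma~\ref{lem:clusters}(c) for each step of the solution:
\[
 \int_5^{5\Lambda}\frac{X_\lambda}{\lambda}\,\mathrm{d}\lambda
 \le2\int_5^{5\Lambda}\sum_{C\in\Part_\lambda}\crs(C)R(C)\,\mathrm{d}\lambda\le2\OPT .
\]
The integral of $1/\lambda$ over $[5,5\Lambda]$ is $\ln\Lambda$. So some $\lambda$ in this interval satisfies
\[
 X_\lambda\le2\OPT/\ln\Lambda\le\delta\OPT/4 .
\]
For this $\lambda$, Lemmas~\ref{lem:clusters}(a) and~\ref{lem:seeds}(b) give
\[
 \Delta_\lambda\le2\lambda\sum_ir_i\le\frac{40\Lambda}{\theta}\OPT\le\frac{\delta}{6k}\OPT .
\]
Together, $2X_\lambda+3k\Delta_\lambda\le\delta\OPT$.
\end{proof}

The reduced instance may still have many points, but its structure is restricted.

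\begin{observation}\label{obs:core}
After Reduction Rule~\ref{rule:clusters}, the metric is $2\theta$-sparse.
\end{observation}
\begin{proof}
Let $U$ be the set of representatives, let $x\in U$, and let $r>0$. We take $B(x,r)$ in the original metric. If $(x,r)$ is dense, then $B(x,r)$ lies in a single cluster by Lemmas~\ref{lem:seeds}(a) and~\ref{lem:clusters}(b), because $\lambda\ge5$. In that case $B(x,r)\cap U=\{x\}$. Otherwise Observation~\ref{obs:mst} gives $\mst(B(x,r)\cap U)\le2\mst(B(x,r))<2\theta r$.
\end{proof}

Combining the rule with the scheme of Section~\ref{sec:sparse} gives the theorem.

\thmPaths*
\begin{proof}
Let $\delta=\eps/3$. Compute the seeds and the at most $|V|$ different partitions $\Part_\lambda$ with $\lambda\ge5$. For each of them, apply Reduction Rule~\ref{rule:clusters}, solve the reduced instance by Theorem~\ref{thm:sparse} with $\sigma=2\theta$, and lift the solution. Return the shortest solution found.

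By \eqref{eq:lift}, the time $\lambda$ from Lemma~\ref{lem:safe} yields a solution of length at most
\[
 (1+\delta)\OPT_\lambda+\alpha\sum_{C\in\Part_\lambda}\tsp(C)+2k\Delta_\lambda
 \le(1+\delta)^2\alpha\OPT\le(1+\eps)\alpha\OPT .
\]
The clusters form a laminar family, so fewer than $2|V|$ calls to $\A$ suffice. Since $\sigma=k\cdot2^{O(1/\eps)}$, the running time is as stated.
\end{proof}

\corOrdered*
\begin{proof}
For \textsc{Ordered TSP}, apply Theorem~\ref{thm:paths} to the pairs $(o_1,o_2),\dots,(o_k,o_1)$. An optimal ordered tour splits into a solution of this instance. Conversely, concatenate the walks of any solution. Keep each terminal only where two consecutive walks are joined, and keep every other point once. This gives an ordered tour that is no longer.

For \textsc{$T$-Tour}, let $h=|T|/2$ and $\delta=\eps/6$, and compute centers by Lemma~\ref{lem:centers}. Enumerate all lists of at most $3h$ pairs of points that are centers or belong to $T$. Keep a list if, read as the edges of a multigraph on the points it mentions, it is connected and has odd degree exactly at $T$. Apply Theorem~\ref{thm:paths} with accuracy $\delta$ to each of these $(h/\delta)^{O(h)}$ lists and return the best result. The steps of every solution form a $T$-tour.

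An optimal $T$-tour decomposes into $h$ walks that pair up $T$ and cover $V$. Since it is connected, we can choose $h-1$ meetings of two walks at a common point that connect all the walks. At each meeting, let both walks make a detour to a center nearest to the common point, and cut them at this center. The detours cost at most $4(h-1)\delta\OPT/h$ in total. We obtain at most $3h$ walks whose ends form one of our lists. Hence the ratio is at most $(1+4\delta)(1+\delta)\alpha\le(1+\eps)\alpha$.
\end{proof}

\section{Approximation with Respect to Modulator Size}\label{sec:modulator}

We return to TSP with arbitrary weights. A set is a modulator to a metric exactly when it meets every triangle that violates the triangle inequality. Branching on such triangles finds a smallest modulator $M$ in time $3^q\cdot N^{O(1)}$. If $q=0$ we run $\A$, so assume $q\ge1$. Let $U=V\setminus M$, and let $d$ be the metric given by $\omega$ on $U$. Fix $\delta\in(0,1/2]$.

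Apply Lemma~\ref{lem:centers} to $(U,d)$ with $h=q$ and assign each vertex of $U$ to a nearest center. The vertices assigned to one center form a \emph{cell}. Deleting $M$ from an optimal tour leaves at most $q$ paths that cover $U$ and weigh at most $\OPT$. Hence every cell has diameter at most $2\delta\OPT/q$.

Almost all vertices of $U$ lie on a tour between two other vertices of $U$. As in~\cite{Blazej}, we classify the exceptions by their impact and their price.

\begin{definition}
A \emph{port} of a Hamiltonian cycle is a vertex of $U$ with a neighbor in $M$ on the cycle. Its \emph{impact} is the set of these neighbors. For $v\in U$ and $I\subseteq M$ with $1\le|I|\le2$, the \emph{price} of $I$ at $v$ is $P(v,I)=\sum_{m\in I}\omega(vm)$.
\end{definition}

A Hamiltonian cycle has at most $2q$ ports.

\begin{rrule}\label{rule:ports}
For every cell $Z$ and every $I\subseteq M$ with $1\le|I|\le2$, mark $2q$ vertices $v\in Z$ with the least $P(v,I)$, or all of $Z$ if it has fewer vertices. From now on, only marked vertices may be ports.
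\end{rrule}

\begin{lemma}[Safeness]\label{lem:ports}
There is a Hamiltonian cycle of weight at most $(1+12\delta)\OPT$ all of whose ports are marked.
\end{lemma}
\begin{proof}
Start with an optimal cycle. Suppose that it has an unmarked port $v$, with impact $I$ and in cell $Z$. Then $Z$ contains $2q$ marked vertices at which the price of $I$ is at most $P(v,I)$. There are at most $2q-1$ ports other than $v$, so one of these vertices, say $v'$, is not a port.

Swap the positions of $v$ and $v'$ on the cycle. The total weight of the edges incident with $M$ changes by $P(v',I)-P(v,I)\le0$. At most three other edges change. They lie within $U$, so each becomes heavier by at most $d(v,v')\le2\delta\OPT/q$. In the set of ports, $v$ is replaced by the marked vertex $v'$, and nothing else changes. After at most $2q$ swaps all ports are marked, and the weight has increased by at most $12\delta\OPT$.
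\end{proof}

\begin{observation}\label{obs:marked}
Reduction Rule~\ref{rule:ports} marks $O(q^4/\delta)$ vertices.
\end{observation}
\begin{proof}
There are $O(q/\delta)$ cells and at most $q^2$ sets $I$, and each combination marks at most $2q$ vertices.
\end{proof}

All ingredients of the main theorem are now in place.

\thmModulator*
\begin{proof}
Let $\delta=\eps/14$ and apply Reduction Rule~\ref{rule:ports}. A \emph{pattern} consists of a set $Q$ of at most $2q$ marked vertices with $|M\cup Q|\ge3$, and a cyclic order of $M\cup Q$ in which no three consecutive vertices belong to $Q$. By Observation~\ref{obs:marked} there are $(q/\delta)^{O(q)}$ patterns. We try all of them and return the lightest tour found.

Fix a pattern. Two consecutive vertices of $Q$ form a \emph{gap}, and every other consecutive pair forms a \emph{fixed edge}. The gaps are pairwise disjoint, and there are at most $q$ of them. If there is no gap, we accept the pattern as a tour when $M\cup Q=V$ and discard it otherwise.

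Suppose that there is a gap. Let $U'$ be obtained from $U$ by deleting the vertices of $Q$ that lie in no gap. Apply Theorem~\ref{thm:paths} with accuracy $\delta$ to the metric $(U',d)$, using the gaps as the pairs of terminals. Shortcut the resulting walks so that each terminal occurs only as an end of its own walk and every other vertex of $U'$ occurs exactly once. This does not increase the length, because all steps lie within $U$. Inserting the resulting paths into the gaps gives a Hamiltonian cycle of $G$.

Let $S$ be the cycle from Lemma~\ref{lem:ports}. Its restriction to $M$ and its ports is a pattern. The fixed edges of this pattern are exactly the edges of $S$ incident with $M$; let $\phi$ be their weight. If the pattern has no gap, we find $S$ itself. Otherwise, the paths of $S-M$ with at least two vertices form a solution of the corresponding instance of \MP, of length $\omega(S)-\phi$. So the tour we construct weighs at most
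\[
 \phi+(1+\delta)\alpha\big(\omega(S)-\phi\big)\le(1+\delta)(1+12\delta)\alpha\OPT\le(1+\eps)\alpha\OPT .
\]
The time for finding $M$ and the number of patterns are both absorbed by $f(q,\eps)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

A bounded number of exceptional vertices, or of prescribed paths, affects the approximability of metric TSP only by a factor $1+\eps$ and an FPT overhead. We call $\A$ only on subsets of the metric part of the input. Better algorithms for special metrics therefore transfer as well. For example, Klein's scheme for \textsc{Subset TSP}~\cite{Kle} can serve as $\A$ when the metric is given by a planar graph, and all our results then become approximation schemes.

Our function $f$ is large. For fixed $\eps$, can the dependence on $q$ be lowered from $2^{q^{O(1)}}$ to $2^{O(q)}$? Can the dependence on $1/\eps$ be made singly exponential?

A second question is whether \textsc{Ordered TSP} and \textsc{$T$-Tour} reduce to metric TSP with the same loss when the number of terminals is unbounded. Our argument pays the diameter of a cluster for every terminal in it, so clusters with many terminals would need a different natural behavior.

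\end{document}
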